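\documentclass[preprint,aps,prd,showpacs,showkeys,amsmath,amssymb,eqsecnum]{revtex4}

\begin{document}

\title{Late-Time Fermion Damping in High-Temperature QED\\
beyond the Bloch-Nordsieck Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bloch-Nordsieck (BN) treatments of hot QED predict that the propagator
of a moving fermion decays faster than any exponential, either as a
Gaussian or as $\exp(-\alpha T v t\ln\omega_p t)$. We remove the BN
approximation and keep the full Dirac equation, with recoil and spin,
to all orders in its coupling to a Gaussian photon field with an
ultraviolet cutoff $\Lambda$. For transverse photons, which generate
both laws, we prove a sum rule in the fermion mass $m$ that excludes
any decay faster than exponential, except for a set of masses of zero
capacity. We then prove that the unscreened magnetic fluctuations of a
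plasma force the late-time damping rate to take one and the same value
$\Gamma_*(m)$ at all momenta outside a set of zero capacity. Together,
the two results give
$\int_0^\infty dm\,\Gamma_*(m)\le\alpha\Lambda(T+\Lambda/2)$, whereas
the BN rate is infinite. Momentum independence persists when Coulomb
photons are added; in that case, finiteness of the rate is proved for a
non-relativistic, spinless particle in a classical thermal field.
\end{abstract}

\pacs{11.10.Wx, 11.15.Tk, 12.20.Ds}
\keywords{Finite temperature, QED, fermion damping, recoil,
Bloch-Nordsieck, sum rule, functional method, plasma.}

\maketitle

\section{\label{sec1}Introduction}

Some years ago, Fried, Grandou and Sheu \cite{FGS} used functional
methods to follow in time the propagator of a fast fermion in a hot QED
medium. They kept transverse photons only, cut off their momenta, and
treated the fermion line in a Bloch-Nordsieck (BN) approximation. For
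$p\gg T\gg m$, their leading damping factor is a Gaussian,
\begin{equation}\label{gauss}
|\mathbf{S}(t,\vec p\,)|\sim
\exp\left(-\frac{\alpha}{3\pi}\,p^2t^2\right).
\end{equation}

The use of the BN model at finite temperature is due to Weldon
\cite{Weldon}, Takashiba \cite{Takashiba}, and Blaizot and Iancu
\cite{BI1,BI2,BI3}, on whose formulation of the problem we rely. The
most complete result is that of Ref.~\cite{BI3}, in which the photons
are dressed by Hard Thermal Loops (HTL) \cite{BP}. For a fermion of
velocity $v$, and with $\omega_p$ the plasma frequency,
\begin{equation}\label{tlnt}
|\mathbf{S}(t,\vec p\,)|\simeq
\exp\left\{-\alpha Tvt\,[\ln(\omega_p vt)+c(v)]\right\},
\end{equation}
with $c(v)$ a known function. A heavy fermion at rest decays instead
with the finite rate $\alpha T/2$ \cite{Pisarski,BI3}. The logarithm
comes from unscreened magnetic photons, and is also found by the
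dynamical renormalization group \cite{DRG1,DRG2}. Earlier attempts to
obtain a finite rate self-consistently \cite{LS,BK} did not settle the
large-time behavior (see the discussion in Ref.~\cite{BI2}).
Equation (\ref{tlnt}) rests on the neglect of recoil, or on the
exponentiation of a one-loop term, and we know of no treatment of the
limit $t\to\infty$ that is free of both. That limit is our subject.

Write the retarded propagator as $-i\Theta(t)\,\mathbf{G}(t,\vec
p\,)\gamma^0$, so that $\mathbf{G}=1$ at $t=0$, and define
\begin{equation}\label{rates}
\Gamma_t(p,m)=-\frac1t\ln\|\mathbf{G}(t,\vec p\,)\|,\qquad
\Gamma(p,m)=\liminf_{t\to\infty}\Gamma_t(p,m),
\end{equation}
where $\|\cdot\|$ is the operator norm of the $4\times4$ matrix. The
late-time rate $\Gamma$ is the supremum of the $\gamma$ for which
$\mathbf{G}=\mathcal{O}(e^{-\gamma t})$. Both Eqs.~(\ref{gauss}) and
(\ref{tlnt}) assert that $\Gamma=\infty$ for a moving fermion. In what
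follows, ``nearly all'' means all, except for a set of zero logarithmic
capacity; such a set has zero measure, and even zero Hausdorff
dimension. The content of the article is the following.

1. The fermion obeys the full Dirac equation, and all photon linkages
on its line are summed. As in Refs.~\cite{FGS,BI3}, the photon field is
Gaussian, so that closed loops enter through its two-point function
only. As in Ref.~\cite{FGS}, we use the Coulomb gauge and a cutoff
$e^{-k/\Lambda}$. Within this model no approximation is made, and the
coupling $g$, with $\alpha=g^2/4\pi$, need not be small.

2. For transverse photons with any spectral function, and at every
time,
\begin{equation}\label{main1}
\int_0^\infty dm\,\Gamma_t(p,m)\le
\frac{\pi}{4}\left(p^2+g^2\langle\vec A^{\,2}\rangle\right).
\end{equation}
The right hand side is infrared finite and independent of $t$. As a
result, $\Gamma(p,m)$ is finite for nearly all $m$, and neither BN law
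is the asymptotic one.

3. In a plasma, the magnetic fluctuations responsible for the logarithm
of Eq.~(\ref{tlnt}) make the late-time rate independent of momentum:
for every $m$, one has $\Gamma(p,m)=\Gamma_*(m)\le\Gamma(0,m)$ for
nearly all $p$. For transverse HTL photons, this gives
\begin{equation}\label{main2}
\int_0^\infty dm\,\Gamma_*(m)\le
\alpha\Lambda\left(T+\frac{\Lambda}{2}\right).
\end{equation}
A $t\ln t$ law survives as a bound on the amplitude for traveling a
distance of order $t$.

4. Momentum independence holds with Coulomb photons as well. In their
presence we prove finiteness of the rate only for a non-relativistic,
spinless particle in a classical thermal field.

5. Our tools are borrowed from other subjects. Equation (\ref{main1})
is a trace formula of the Zakharov-Shabat type \cite{ZS}. The use of
such formulas as inequalities, to control a problem at almost every
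value of a parameter, follows Deift and Killip \cite{DK} and, for
time-dependent evolutions, Denisov \cite{Denisov}. Item 3 uses the
complex translation of McBryan and Spencer \cite{MS}. Causality bounds
at complex momentum appear in Ref.~\cite{HSSW}, and their improvement
by damping along rays in Ref.~\cite{Brants}. The closest physical
precedent is the diffuson cascade of Delacr\'etaz \cite{Delacretaz}, in
which many soft modes share the momentum of a correlator and slow its
decay. Khalfin's theorem \cite{Khalfin} does not apply here, since it
needs a spectrum bounded from below, and a heat bath can supply any
energy.

Section \ref{sec2} defines the model and derives the sum rule, the
operator formalism being deferred to Appendix \ref{appA}. Section
\ref{sec3} treats the plasma, with the help of Appendices \ref{appB}
and \ref{appC}. Coulomb photons are discussed in Section \ref{sec4},
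and Section \ref{sec5} collects the results and their limitations.

\section{\label{sec2}Transverse photons without the Bloch-Nordsieck
approximation}

The photon field is specified by
\begin{eqnarray}\label{cov}
\langle A_i(t,\vec x)A_j(0)\rangle&=&\int\frac{d^4k}{(2\pi)^4}\,
e^{-ik_0t+i\vec k\cdot\vec x}\,(\delta_{ij}-\hat k_i\hat k_j)\,
W_T(k_0,k),\nonumber\\
\langle A_0(t,\vec x)A_0(0)\rangle&=&\int\frac{d^4k}{(2\pi)^4}\,
e^{-ik_0t+i\vec k\cdot\vec x}\,W_L(k_0,k),
\end{eqnarray}
with $k=|\vec k|$ and $\langle A_0A_i\rangle=0$. The weights $W_{T,L}$
are non-negative, with finite integrals. In equilibrium,
\begin{equation}\label{weights}
W_{T,L}=\rho_{T,L}(k_0,k)\,[1+n(k_0)]\,e^{-k/\Lambda},\qquad
n(k_0)=\frac{1}{e^{k_0/T}-1},
\end{equation}
where $\rho_{T,L}$ are the spectral functions. The free $\rho_T$, with
$W_L=0$, gives the quenched photons of Ref.~\cite{FGS}, and the HTL
functions give those of Ref.~\cite{BI3}. Weights that are even in
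$k_0$, such as the thermal part of Eq.~(\ref{weights}) or its limit
$1+n\to T/k_0$, describe classical random fields and are also allowed.
The instantaneous Coulomb self-energy of the fermion contributes only a
phase, and is dropped.

The fermion is a test particle, so that its mass $m$ does not enter the
weights. Let $\mathbf{U}(t,t')$ be the evolution operator of
\begin{equation}\label{dirac}
i\partial_t\Psi=\left[\vec\alpha\cdot(-i\vec\nabla-g\vec A\,)
+\gamma^0m+gA_0\right]\Psi .
\end{equation}
Then $\mathbf{G}(t,\vec p\,)$ is the Fourier transform of the
translation-invariant operator
\begin{equation}\label{link}
\mathbf{G}(t)=\langle\mathbf{U}(t,0)\rangle\equiv
\left.\exp\left[\frac12\int\!\!\int\frac{\delta}{\delta A_\mu}\,
\langle\mathrm{T}A_\mu A_\nu\rangle\,\frac{\delta}{\delta A_\nu}\right]
\mathbf{U}(t,0)\right|_{A=0}.
\end{equation}
This is the test-particle propagator of Ref.~\cite{BI3}, with the
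one-particle Dirac equation in place of the BN equation.

In Appendix \ref{appA}, the fields are represented by Hermitian
operators on a Fock space, and the linkage operation by an expectation
value in its vacuum $\Omega$. Three properties are established there.

(a) The perturbation series converges, and $\mathbf{G}(t,\vec p\,)$ is
entire in $\vec p$ and $m$.

(b) If a bounded matrix function $X+iY$, with $X$ and $Y$ Hermitian, is
added to the Hamiltonian, then $d\|\Psi\|^2/dt=2(\Psi,Y\Psi)$. In
particular,
\begin{equation}\label{apriori}
\|\mathbf{G}(t,\vec p\,)\|\le
\exp\left[t\,(|\mathrm{Im}\,\vec p\,|+|\mathrm{Im}\,m|)\right],
\end{equation}
and $\Gamma_t\ge0$ for real $\vec p$ and $m$.

(c) The spatial support of $\Psi$ spreads no faster than light.

For the rest of this Section, $W_L=0$. Fix $t$ and a real $\vec p$.
Let $\vec P$ be the momentum operator of the field, with $\vec
P\Omega=0$, and substitute $\Psi=e^{-ims}e^{i(\vec p-\vec P)\cdot\vec
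x}\varphi(s)$ in Eq.~(\ref{dirac}), as in polaron theory \cite{LLP}. In
the Dirac representation, the upper and lower components of $\varphi$
obey
\begin{equation}\label{system}
\dot\varphi_+=-iD\varphi_-,\qquad
\dot\varphi_-=2im\,\varphi_--iD\varphi_+,\qquad
D(s)=\vec\sigma\cdot[\vec p-\vec P-g\vec A(s,\vec0)].
\end{equation}
Choose $\varphi(0)=u\otimes\Omega$, with $u$ a unit spinor such that
$\gamma^0u=u$, and set
\begin{equation}\label{deff}
f(m)=(\varphi(0),\varphi(t))=e^{imt}\,u^\dagger\mathbf{G}(t,\vec p\,)u .
\end{equation}
For complex $m$, property (b) gives
\begin{equation}\label{loss}
\|\varphi(t)\|^2=1-4\,\mathrm{Im}\,m\int_0^tds\,\|\varphi_-(s)\|^2 .
\end{equation}
The entire function $f$ therefore satisfies $|f|\le\|\varphi(t)\|\le1$
in the upper half plane.

We next show that $f$ is close to $1$ at $m=i\mu$, for large $\mu$. The
first of Eqs.~(\ref{system}) gives
\begin{equation}
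1-f=i\int_0^tds\,\big(D(s)\varphi_+(0),\,\varphi_-(s)\big).
\end{equation}
At coinciding points $\langle A_iA_j\rangle$ is proportional to
$\delta_{ij}$, so that
\begin{equation}
\|D(s)\varphi_+(0)\|^2=p^2+g^2\langle\vec A^{\,2}\rangle\equiv Q^2 .
\end{equation}
By the Schwarz inequality and Eq.~(\ref{loss}), one has at $m=i\mu$
\begin{equation}
|1-f|^2\le tQ^2\,\frac{1-\|\varphi(t)\|^2}{4\mu}
\le tQ^2\,\frac{1-|f|^2}{4\mu}\le\frac{tQ^2}{2\mu}\,|1-f| ,
\end{equation}
that is,
\begin{equation}\label{near1}
|1-f(i\mu)|\le\frac{tQ^2}{2\mu}.
\end{equation}

Any function that is analytic and bounded in the upper half plane obeys
the Poisson-Jensen inequality \cite{Garnett},
\begin{equation}\label{PJ}
\ln|f(i\mu)|\le\frac1\pi\int_{-\infty}^{+\infty}dm\,
\frac{\mu}{m^2+\mu^2}\,\ln|f(m)| .
\end{equation}
With Eq.~(\ref{near1}), and for $2\mu>tQ^2$, this becomes
\begin{equation}
\frac1\pi\int_{-\infty}^{+\infty}dm\,\frac{\mu^2}{m^2+\mu^2}\,
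\ln\frac{1}{|f(m)|}\le-\mu\ln\left(1-\frac{tQ^2}{2\mu}\right).
\end{equation}
The integrand is non-negative and increases with $\mu$, so the limit
$\mu\to\infty$ can be taken inside the integral:
\begin{equation}\label{sumrule}
\int_{-\infty}^{+\infty}dm\,\ln\frac{1}{|f(m)|}\le\frac\pi2\,tQ^2 .
\end{equation}
For real $m$, one has $|f|\le\|\mathbf{G}\|$. Also, $\|\mathbf{G}\|$ is
even in $m$, since $\gamma_5$ commutes with $\vec\alpha$ and
anticommutes with $\gamma^0$. This proves Eq.~(\ref{main1}), and by
Fatou's lemma the same bound holds for $\Gamma(p,m)$.

At any time, then, the masses $m>0$ for which $\|\mathbf{G}\|\le
e^{-\gamma t}$ form a set of measure at most $\pi Q^2/4\gamma$. Neither
Eq.~(\ref{gauss}) nor Eq.~(\ref{tlnt}) can hold at all late times over
any interval of masses. For example, with the choice $\Lambda=p$ of
Ref.~\cite{FGS}, one has $Q\simeq p$ at weak coupling, and
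Eq.~(\ref{gauss}) cannot hold over a mass interval $\Delta m$ beyond
$t\simeq3\pi^2/(4\alpha\,\Delta m)$.

To reduce the exceptional set further, and for use in Section
\ref{sec3}, we recall some potential theory (Ref.~\cite{Ransford},
Chaps.~2 and 3). Let $F_t(z)$ be entire matrix functions. Then
$q_t=t^{-1}\ln\|F_t\|$ is subharmonic, the constant $-\infty$ being
counted as such. Suppose that, on each disc, the $q_t$ have a common
upper bound for large $t$. By the Brelot-Cartan theorem, the upper
semicontinuous regularization of $\sup_{t\ge n}q_t$ is subharmonic, and
equals that supremum at nearly all points. As $n\to\infty$, these
functions decrease to a subharmonic limit $q^*$. A countable union of
sets of zero capacity has zero capacity, and hence
\begin{equation}\label{BC}
\limsup_{t\to\infty}q_t(z)\le q^*(z),\quad
\mbox{with equality for nearly all }z .
\end{equation}
We shall also use the facts that a subharmonic function is either
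identically $-\infty$ or finite at nearly all points, and that it is
constant if it is bounded above in the whole plane (Liouville's
theorem).

By Eq.~(\ref{apriori}), this applies to $\mathbf{G}$ with $z=m$, and
the sum rule shows that $q^*$ is not identically $-\infty$. We conclude
that \emph{for transverse photons, at every momentum $p$, the rate
$\Gamma(p,m)$ is finite for nearly all $m$}.

\section{\label{sec3}Thermal fermionic loops}

The loops of the plasma fermions make the long-wavelength magnetic
field relax slowly, without screening it. In units where $\omega_p=1$,
the only property of the medium needed here is that, for some $k_1>0$,
\begin{equation}\label{slow}
w(k)\equiv\int_{|k_0|\le k^{3/2}}\frac{dk_0}{2\pi}\,W_T(k_0,k)
\ge\frac{T}{2k^2},\qquad 0<k\le k_1 .
\end{equation}
Appendix \ref{appB} verifies this for HTL photons and for an Ohmic
conductor. In this Section $W_L$ is arbitrary, $m$ is real, $g\ne0$,
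and $\Lambda$ is held fixed as the momentum varies. The letter $C$
stands for positive numerical constants, which may change from line to
line.

We shall show that there is a time $t_0$, depending only on $k_1$, such
that for $t\ge t_0$ and all real $\vec p$ and $\vec\kappa$,
\begin{equation}\label{key}
\ln\|\mathbf{G}(t,\vec p+i\vec\kappa)\|\le
C\,\frac{t}{\ln t}\left(\kappa+\frac{\kappa^2}{g^2T}\right)
+C\,t^{1/8}.
\end{equation}
The right hand side is $o(t)$, in place of the $\kappa t$ of
Eq.~(\ref{apriori}). The idea is to cancel $i\vec\kappa$ by an
imaginary translation of $\vec A$. The translation is needed only in a
thin tube around the path of the fermion, and its magnetic energy is
then of order $t/\ln t$.

We first resolve the motion into tubes. Let $N$ be the integer part of
$t^{1/8}$, let $\ell=t/N$, and divide space into cubes $K$ of side
$\ell$, with characteristic functions $\Theta_K$. By property (c),
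\begin{equation}\label{chains}
\mathbf{U}(t,0)\,\Theta_{K_0}=\sum\mathbf{F}[A],\qquad
\mathbf{F}[A]=\Theta_{K_N}\mathbf{U}(t,t-\ell)\,\Theta_{K_{N-1}}\cdots
\Theta_{K_1}\mathbf{U}(\ell,0)\,\Theta_{K_0},
\end{equation}
where the sum runs over the $27^N$ chains in which each cube equals or
touches the preceding one. The polygon joining the centers of the cubes
of a chain has length at most $\sqrt3\,t$. In the corresponding term of
Eq.~(\ref{chains}), the wave function stays at all times within a
distance $2\ell$ of that polygon. This region is the tube of the chain.

For each chain, Appendix \ref{appC} constructs a smooth real function
$\phi(\vec x)$, whose Fourier transform vanishes for $k>1/\ell$, such
that, with $\chi=\nabla^{-2}(\vec\kappa\cdot\vec\nabla\phi)$,
\begin{equation}\label{tube}
|1-\phi|\le\frac{C}{\ln t}\ \ \mbox{in the tube},\qquad
\int d^3x\,|\vec\nabla\phi|^2\le\frac{Ct}{\ln t},\qquad
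\sup|\chi|\le\frac{C\kappa t}{\ln t}.
\end{equation}
Define the static field $\vec h_0$ as the transverse part of
$\vec\kappa\phi/g$,
\begin{equation}\label{h0}
g\vec h_0=\vec\kappa\,\phi-\vec\nabla\chi,\qquad
|g\,\vec h_0(\vec k)|\le\kappa\,|\phi(\vec k)| ,
\end{equation}
where an argument $\vec k$ denotes the Fourier transform.

The second step is the translation. Let $\vec a(k)$ be the transverse
annihilation operators of Eq.~(\ref{fock}), and put
\begin{equation}
b=\int\frac{d^4k}{(2\pi)^4}\,\frac{\Theta(k^{3/2}-|k_0|)}{w(k)}\,
\vec h_0(\vec k)^*\cdot\vec a(k).
\end{equation}
This operator commutes with $A_0$, and its commutator with $\vec A$ is
the c-number field
\begin{equation}\label{h}
\vec h(s,\vec x)=[b,\vec A(s,\vec x)]=\int\frac{d^4k}{(2\pi)^4}\,
\frac{\Theta(k^{3/2}-|k_0|)\,W_T}{w(k)}\,
\vec h_0(\vec k)^*\,e^{ik_0s-i\vec k\cdot\vec x}.
\end{equation}
According to Eq.~(\ref{shift}), for any wave function $\psi$,
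\begin{equation}\label{MSb}
\big\|e^{\vec\kappa\cdot\vec x}\langle\mathbf{F}[A]\rangle
e^{-\vec\kappa\cdot\vec x}\psi\big\|\le
e^{[b,b^\dagger]/2}\,
\big\|e^{\vec\kappa\cdot\vec x}\,\mathbf{F}[A+ih]\,
e^{-\vec\kappa\cdot\vec x}\,\psi\otimes\Omega\big\| .
\end{equation}
As soon as $1/\ell\le k_1$, Eqs.~(\ref{slow}), (\ref{tube}) and
(\ref{h0}) give
\begin{equation}\label{cost}
[b,b^\dagger]=\int\frac{d^3k}{(2\pi)^3}\,
\frac{|\vec h_0(\vec k)|^2}{w(k)}
\le\frac{2\kappa^2}{g^2T}\int d^3x\,|\vec\nabla\phi|^2
\le C\,\frac{\kappa^2}{g^2T}\,\frac{t}{\ln t}.
\end{equation}
The field $\vec h$ equals $\vec h_0$ at $s=0$, and hardly changes for
$0\le s\le t$. Indeed, $|e^{ik_0s}-1|\le k^{3/2}t$ in Eq.~(\ref{h}), so
that, by the Schwarz inequality,
\begin{eqnarray}\label{static}
|g(\vec h-\vec h_0)|&\le&\kappa t\int\frac{d^3k}{(2\pi)^3}\,
k^{3/2}|\phi(\vec k)|
\le\kappa t\left[\int d^3x\,|\vec\nabla\phi|^2
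\int_{k\le1/\ell}\frac{d^3k}{(2\pi)^3}\,k\right]^{1/2}\nonumber\\
&\le&C\kappa\,t^{3/2}\ell^{-2}\le C\kappa\,t^{-1/4}.
\end{eqnarray}

The third step is to bound the last norm of Eq.~(\ref{MSb}). In that
evolution, the kinetic momentum of Eq.~(\ref{dirac}) is replaced by
\begin{equation}\label{gaugetr}
-i\vec\nabla+i\vec\kappa-g\vec A-ig\vec h
=e^{\chi}\left(-i\vec\nabla-g\vec A+i\vec\epsilon\,\right)e^{-\chi},
\qquad
\vec\epsilon=\vec\kappa\,(1-\phi)-g(\vec h-\vec h_0).
\end{equation}
The factors $e^{\pm\chi}$ are independent of time and commute with the
$\Theta_K$. They survive only at the two ends of the chain, where they
cost at most $\exp(2\sup|\chi|)$. In between, the projectors cannot
increase the norm, and by property (b) the term
$i\vec\alpha\cdot\vec\epsilon$ increases it at a rate no larger than
the supremum of $|\vec\epsilon\,|$ over the tube. By Eqs.~(\ref{tube})
and (\ref{static}), that rate is at most $C\kappa/\ln t$. The norm in
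question is thus at most $\exp(C\kappa t/\ln t)\|\psi\|$.

Write $\mathbf{G}_\kappa=e^{\vec\kappa\cdot\vec
x}\mathbf{G}(t)e^{-\vec\kappa\cdot\vec x}$. The sum over chains, each
with its own translation, gives
\begin{equation}
\|\mathbf{G}_\kappa\Theta_{K_0}\|\le27^N\exp\left[C\,\frac{t}{\ln t}
\left(\kappa+\frac{\kappa^2}{g^2T}\right)\right].
\end{equation}
At any point of space, at most $(2N+1)^3$ of the functions
$\mathbf{G}_\kappa\Theta_{K_0}\psi$ differ from zero. By the Schwarz
inequality, the sum over $K_0$ then costs only a factor $(2N+1)^{3/2}$.
Since $\mathbf{G}_\kappa$ acts in momentum space as multiplication by
$\mathbf{G}(t,\vec p+i\vec\kappa)$, its norm is the supremum over real
$\vec p$ of $\|\mathbf{G}(t,\vec p+i\vec\kappa)\|$. This proves
Eq.~(\ref{key}).

Now fix a unit vector $\hat n$, and apply Eq.~(\ref{BC}) to
$F_t(z)=\mathbf{G}(t,z\hat n)$. By Eq.~(\ref{key}), $\limsup q_t\le0$
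for every complex $z$. Hence $q^*\le0$ almost everywhere, and so
everywhere, by the sub-mean-value inequality. By Liouville's theorem
$q^*$ is a constant, which we call $-\Gamma_*(m)$. We conclude that
\emph{if Eq.~(\ref{slow}) holds, there is for every $m$ a number
$\Gamma_*(m)\in[0,\infty]$ such that}
\begin{equation}\label{indep}
\Gamma(p,m)\ge\Gamma_*(m)\ \ \mbox{\emph{for all} }p,\qquad
\Gamma(p,m)=\Gamma_*(m)\ \ \mbox{\emph{for nearly all} }p .
\end{equation}
The argument is unchanged if $t$ is restricted to any sequence of times
tending to infinity, with $\Gamma$ and $\Gamma_*$ defined along that
sequence.

The first relation includes $p=0$. For $W_L=0$, the sum rule at zero
momentum therefore gives
\begin{equation}\label{final}
\int_0^\infty dm\,\Gamma_*(m)\le\int_0^\infty dm\,\Gamma(0,m)
\le\frac\pi4\,g^2\langle\vec A^{\,2}\rangle .
\end{equation}
With the bound (\ref{A2}) on $\langle\vec A^{\,2}\rangle$, this is
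Eq.~(\ref{main2}). The term $p^2$ of Eq.~(\ref{main1}) has disappeared,
however fast the fermion.

The slow decay is present in the positive-energy component itself. For
$m>0$, put $p=m\sinh\eta$ and $E=m\cosh\eta$. That component is
$\mathrm{tr}[(E+\vec\alpha\cdot\vec p+\gamma^0m)\mathbf{G}]/4E$, and
its numerator is entire in $\eta$. The same argument, with $z=\eta$,
shows that its rate is constant for nearly all $p$, and no larger than
its rate at $p=0$. There the component equals $e^{-imt}f(m)$, so that
for $W_L=0$ the constant is finite for almost all $m$, by
Eq.~(\ref{sumrule}).

Equation (\ref{key}) also shows what remains of Eq.~(\ref{tlnt}). For
$\vec\kappa=\kappa\hat n$, the norm of the amplitude for passing from
$\hat n\cdot\vec x\le0$ to $\hat n\cdot\vec x\ge vt$ is at most
$e^{-\kappa vt}\|\mathbf{G}_\kappa\|$. Choosing $\kappa$ to be a small
multiple of $g^2Tv\ln t$, and restoring $\omega_p$, one finds for each
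$v>0$ and all large $t$
\begin{equation}\label{ballistic}
\big\|\Theta(\hat n\cdot\vec x-vt)\,\mathbf{G}(t)\,
\Theta(-\hat n\cdot\vec x)\big\|\le
\exp\left(-c_0\,\alpha Tv^2\,t\ln\omega_pt\right),
\end{equation}
where $c_0>0$ is a numerical constant. Ballistic propagation is thus
suppressed faster than any exponential, with recoil and spin included.
The propagator at fixed momentum, however, is an integral over all
displacements, and its exponential tail comes from those of size
$o(t)$. The BN model, in which the displacement is exactly $\vec vt$,
omits them.

\section{\label{sec4}Transverse vs.\ Longitudinal Photons}

Equation (\ref{indep}) holds with the complete HTL propagator, Coulomb
part included. It excludes, for every mass, the pattern predicted by
Eq.~(\ref{tlnt}), of a finite rate at rest and an infinite rate in
motion. If the rate at rest is finite, as the one-loop and BN
calculations indicate \cite{Pisarski,BI3}, then it bounds the late-time
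rate at nearly all momenta.

The sum rule, on the other hand, used $W_L=0$: an infinitely heavy
charge is still damped by Coulomb photons, and $f(i\mu)$ no longer
tends to $1$. We have not overcome this difficulty for the Dirac
equation. It can be overcome for the slow, heavy particle of
Refs.~\cite{Takashiba,BI3}, if recoil is described by the spinless
Hamiltonian $(-i\vec\nabla-g\vec A\,)^2/2M+gA_0$, and the HTL fields
are classical, $W_{T,L}=T\rho_{T,L}\,e^{-k/\Lambda}/k_0$.

Let $G_M(t,\vec p\,)$ be the averaged amplitude in this model. We work
in a periodic box, without the mode $\vec k=0$, so that each
realization of the fields is smooth and bounded for $0\le s\le t$;
integrals over $\vec k$ stand for sums. At fixed velocity $\vec v$,
removal of the free phase gives the Hamiltonian
\begin{equation}
H=\frac{\vec\pi^{\,2}}{2M}+\vec v\cdot\vec\pi+gA_0,\qquad
\vec\pi=-i\vec\nabla-g\vec A .
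\end{equation}
Then $\bar f(M)=e^{iMv^2t/2}\,G_M(t,M\vec v\,)$ is the averaged
survival amplitude of the constant wave function under $H$. For
$\mathrm{Im}\,M\ge0$ the evolution is a contraction. Hence $\bar f$ is
analytic in the upper half plane, continuous up to real $M\ne0$, and
bounded by $1$.

At $M=i\mu$, the evolution is a diffusion with drift $-\vec v$. Let
$\vec X_s$ be a driftless Brownian path, with variance $s/\mu$ in each
direction, and let $\mathbb{E}$ denote the average over paths. The
Feynman-Kac-It\^o formula \cite{Simon}, with the drift written as a
Cameron-Martin weight, gives
\begin{eqnarray}
\bar f(i\mu)&=&\mathbb{E}\left[e^{-\mu\vec v\cdot\vec X_t-\mu v^2t/2}\,
\langle e^{-i\Phi}\rangle\right],\nonumber\\
\Phi&=&g\int_0^t\vec A(t-s,\vec X_s)\cdot d\vec X_s
+g\int_0^tds\,A_0(t-s,\vec X_s).
\end{eqnarray}
The first integral may be read in It\^o's sense, since
$\vec\nabla\cdot\vec A=0$. For a given path, $\Phi$ is a real Gaussian
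variable, and $\langle e^{-i\Phi}\rangle=e^{-\langle\Phi^2\rangle/2}$
is positive. Jensen's inequality can therefore be used, as in Feynman's
treatment of the polaron \cite{Feynman}:
\begin{equation}\label{jensen}
-\ln\bar f(i\mu)\le\frac12\mu v^2t
+\frac12\,\mathbb{E}\langle\Phi^2\rangle .
\end{equation}
The two terms of $\Phi$ are uncorrelated. By It\^o's isometry, the
first contributes $g^2t\langle\vec A^{\,2}\rangle/\mu$ to
$\mathbb{E}\langle\Phi^2\rangle$. With $\zeta=k^2/2\mu+ik_0$, the
second contributes
\begin{equation}
2g^2\int\frac{d^4k}{(2\pi)^4}\,W_L\;\mathrm{Re}\int_0^tds\,
\frac{1-e^{-\zeta s}}{\zeta}\le4g^2t\,I(\mu),\qquad
I(\mu)=\int\frac{d^4k}{(2\pi)^4}\,\frac{W_L}{|\zeta|}.
\end{equation}
The integral $I(\mu)$ is shown to converge in Appendix \ref{appB}.

Since $\bar f$ is real on the imaginary axis, $|\bar f|$ is even on the
real axis. Equations (\ref{PJ}) and (\ref{jensen}) then give, for all
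$t$, $\vec v$ and $\mu>0$,
\begin{equation}\label{NR}
\frac2\pi\int_0^\infty\frac{\mu\,dM}{M^2+\mu^2}
\left[-\frac1t\ln|G_M(t,M\vec v\,)|\right]\le
\frac{\mu v^2}{2}+\frac{g^2\langle\vec A^{\,2}\rangle}{2\mu}
+2g^2I(\mu).
\end{equation}
The bracket is non-negative. By Fatou's lemma, the bound passes to the
infinite-volume limit, and then to the lower limit $t\to\infty$. We
conclude that \emph{in this model, with both magnetic and Coulomb
photons, the late-time rate at any given velocity is finite for almost
all $M$}. The BN model is the single point $1/M=0$, at which the
$t\ln t$ law is exact.

\section{\label{sec5}Summary}

The late-time behavior of a test fermion in a Gaussian thermal photon
field has been studied without the BN approximation. For transverse
photons, unitarity and analyticity in the mass yield the sum rule
(\ref{main1}), which excludes the Gaussian law, the $t\ln t$ law, and
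every other decay faster than exponential, for nearly all masses. In a
plasma, causality and the absence of magnetic screening give a common
late-time rate at nearly all momenta. Its magnetic part, that is, its
value for $W_L=0$, obeys Eq.~(\ref{main2}). No magnetic mass or other
infrared regulator is needed for these results.

Their limitations should be kept in mind. They concern $t\to\infty$ at
fixed momentum, and do not contradict the use of Eq.~(\ref{tlnt}) at
times of order $1/\alpha T$, where most of the decay takes place. We
have bounded $\Gamma_*$ without computing it, and have not located the
time at which the exponential tail takes over. The method cannot decide
whether one prescribed value of the mass or momentum is exceptional.
The cutoff is kept finite, and non-Gaussian photon correlations are
left out. Finally, for a Dirac particle coupled to Coulomb photons as
well, finiteness of the rate at nearly all momenta has been reduced to
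its finiteness at any single momentum, which remains to be proved.

\appendix

\section{\label{appA}On the operator formalism}

Since $W_T\ge0$, one may write
\begin{eqnarray}\label{fock}
\vec A(s,\vec x)&=&\int\frac{d^4k}{(2\pi)^4}\left[\vec a(k)\,
e^{-ik_0s+i\vec k\cdot\vec x}+\mathrm{h.c.}\right],\nonumber\\
{}[a_i(k),a_j^\dagger(k')]&=&(2\pi)^4\delta^4(k-k')\,
(\delta_{ij}-\hat k_i\hat k_j)\,W_T(k_0,k),
\end{eqnarray}
on a Fock space with $\vec a(k)\Omega=0$, and similarly for $A_0$. Both
signs of $k_0$ occur, and $\Omega$ represents the thermal state. By
Wick's theorem, Eq.~(\ref{link}) is the expectation value in $\Omega$
of the Dyson series of Eq.~(\ref{dirac}), in which $\Psi$ now takes its
values in the product of spinor space and Fock space.

Let $V(s)$ consist of $g(A_0-\vec\alpha\cdot\vec A\,)$ and any bounded
matrix function. Because the weights have finite integrals, there is a
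constant $c_1$ such that $\|V\Psi\|\le c_1\sqrt{j+1}\,\|\Psi\|$ for
states with at most $j$ quanta. Each factor $V$ adds at most one
quantum, and the free evolution is unitary. Acting on
$\psi\otimes\Omega$, the term of order $j$ of the Dyson series thus has
a norm of at most $(c_1t)^j\|\psi\|/\sqrt{j!}$. The series converges for
all $t$, also after multiplication by any power of the number operator,
and also with the projectors of Eq.~(\ref{chains}) inserted.

The same estimate holds at fixed total momentum, as in
Eq.~(\ref{system}), with $\vec\alpha\cdot\vec p+\gamma^0m$ included in
$V$. Each term is then a polynomial in $\vec p$ and $m$, and the
convergence is locally uniform, which proves (a). In the interaction
picture the series may be differentiated term by term, giving
$d\|\Psi\|^2/dt=2\,\mathrm{Im}(\Psi,V\Psi)$, which is (b). The free
Dirac evolution propagates no faster than light, and $V$ is local in
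$\vec x$, so that (c) holds in each order.

Finally, let $b$ be linear in the annihilation operators, with
$[b,A]=h$ bounded. Then $e^{-ib}(A+ih)=Ae^{-ib}$ and
$e^{-ib}\Omega=\Omega$. In each order, and hence for the sum of the
series,
\begin{equation}\label{shift}
\langle\Omega|\mathbf{F}[A]|\Omega\rangle=
\langle\Omega|e^{-ib}\,\mathbf{F}[A+ih]|\Omega\rangle,\qquad
\|e^{ib^\dagger}\Omega\|=e^{[b,b^\dagger]/2}.
\end{equation}
The Schwarz inequality in Fock space then gives Eq.~(\ref{MSb}).

\section{\label{appB}On the photon spectral weights}

The HTL formulas used here can be found in Ref.~\cite{BI2}. The free
and the HTL transverse spectral functions are odd in $k_0$, and obey
\begin{equation}
\int\frac{dk_0}{2\pi}\,\frac{\rho_T}{k_0}=\frac{1}{k^2},\qquad
\int\frac{dk_0}{2\pi}\,k_0\,\rho_T=1 .
\end{equation}
By the Schwarz inequality, $\int dk_0|\rho_T|/2\pi\le1/k$. In the
integral of $W_T$ over $k_0$, the factor $1+n$ may be replaced by its
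odd part $\frac12\coth(k_0/2T)$, whose modulus is at most
$T/|k_0|+\frac12$. Therefore
\begin{equation}\label{A2}
\langle\vec A^{\,2}\rangle\le2\int\frac{d^3k}{(2\pi)^3}\,
e^{-k/\Lambda}\left(\frac{T}{k^2}+\frac1{2k}\right)
=\frac{\Lambda}{\pi^2}\left(T+\frac\Lambda2\right).
\end{equation}

To verify Eq.~(\ref{slow}), use
\begin{equation}
\rho_T=2\,\mathrm{Im}\,\frac{1}{k^2-k_0^2+\Pi_T},\qquad
\Pi_T=-\frac{3\pi i}{4}\,\omega_p^2\,\frac{k_0}{k}
+\mathcal{O}\left(\omega_p^2\frac{k_0^2}{k^2}\right),
\end{equation}
and put $k_0=y\gamma_k$, with $\gamma_k=4k^3/3\pi\omega_p^2$. As
$k\to0$ at fixed $y$,
\begin{equation}
k^2\,W_T\,\frac{dk_0}{2\pi}\longrightarrow
\frac{T}{\pi}\,\frac{dy}{1+y^2},
\end{equation}
while the range $|y|\le k^{3/2}/\gamma_k$ extends to the whole line. By
Fatou's lemma, $\liminf_{k\to0}k^2w(k)\ge T$, which implies
Eq.~(\ref{slow}). For a conductor, $\Pi_T\simeq-i\sigma k_0$, and the
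same argument applies with $\gamma_k=k^2/\sigma$.

For the integral $I(\mu)$, one has $\int dk_0\,\rho_L/2\pi k_0\le1/k^2$,
and the cutoff ensures convergence at large $k$. The plasmon poles lie
at $|k_0|\ge\omega_p$, so that their contribution at small $k$ is
bounded by a multiple of $\int d^3k/k^2$. On the cut $|k_0|<k$, with
$x=k_0/k$,
\begin{equation}
\frac{\rho_L}{k_0}=\frac{3\pi\omega_p^2}{k}\left|k^2+3\omega_p^2
\left(1-\frac x2\ln\frac{1+x}{1-x}+\frac{i\pi x}{2}\right)\right|^{-2}.
\end{equation}
The expression in parentheses is bounded away from zero for $|x|<1$.
The total weight of the cut thus stays bounded as $k\to0$. Since
$1/|\zeta|\le2\mu/k^2$, its contribution converges as well.

\section{\label{appC}Estimates in the tube}

Let $r(\vec x)$ be the distance from $\vec x$ to the polygon of a
chain. For $R\le t$, the polygon can be covered by $Ct/R$ balls of
radius $R$, so that the region $r\le R$ has a volume of at most
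$CtR^2$. Put $L=\ln(t/2\ell)=\ln(N/2)$, which exceeds $\frac19\ln t$
for large $t$, and define
\begin{equation}\label{phi0}
\phi_0(\vec x)=\frac1L\int_{2\ell}^t\frac{dR}{R}\,
\Theta\big(R-r(\vec x)\big).
\end{equation}
This function equals $1$ in the tube and vanishes for $r\ge t$. In
between, $|\vec\nabla\phi_0|\le1/(Lr)$. Each shell $R<r\le2R$
contributes at most $Ct/L^2$ to $\int|\vec\nabla\phi_0|^2$, and at most
$CL$ such shells are needed. Hence
\begin{equation}\label{en}
\int d^3x\,|\vec\nabla\phi_0|^2\le\frac{Ct}{L}.
\end{equation}

The integral of $|\vec x-\vec y\,|^{-2}$ over a region of given volume
is largest for a ball centered at $\vec x$, and is then proportional to
the cube root of the volume. With Eq.~(\ref{phi0}), the function
$\chi_0=\nabla^{-2}(\vec\kappa\cdot\vec\nabla\phi_0)$ therefore obeys
\begin{equation}\label{chi}
|\chi_0(\vec x)|\le\kappa\int d^3y\,
\frac{\phi_0(\vec y)}{4\pi|\vec x-\vec y\,|^2}
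\le\frac{C\kappa}{L}\int_{2\ell}^t\frac{dR}{R}\,(tR^2)^{1/3}
\le\frac{C\kappa t}{L}.
\end{equation}

Choose once and for all a rapidly decreasing function $J\ge0$, of unit
integral, whose Fourier transform vanishes for $k>1$. (The normalized
square of a real function whose Fourier transform is smooth and
supported in $k\le1/2$ will do.) Let $\phi$ and $\chi$ be the
convolutions of $\phi_0$ and $\chi_0$ with $\ell^{-3}J(\vec x/\ell)$.
They are smooth, contain no wave numbers above $1/\ell$, and still
satisfy the bounds (\ref{en}) and (\ref{chi}). Finally,
$|\vec\nabla\phi_0|\le1/(2\ell L)$ everywhere, so that
$|\phi-\phi_0|\le C/L$. This establishes the three bounds of
Eq.~(\ref{tube}).

\end{document}
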